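\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\tmin}{\theta_{\min}}

\title{\bf The least independence number of a degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with independence number $a$ has the same degree sequence as a graph whose vertices can be covered by $a+1$ cliques. Equivalently, every $K_r$-free graph has the same degree sequence as an $r$-colourable graph. This is best possible. The cliques can be taken to be intervals in the degree order, and this determines to within $1$ the best lower bound on independence number that a degree sequence can give. We also show that, for maximum degree $\Delta$, the worst case of the algorithm MAX is within $\ln(\Delta+1)+3$ of that bound, which is sharp up to the additive constant. Under the exponential time hypothesis, no polynomial time algorithm has additive error $o(\ln n/\ln\ln n)$ on sequences of length $n$.
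\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $[n]=\{1,\ldots,n\}$, $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. An \emph{interval partition} of an ordered set is a partition into sets of consecutive elements. For a graph $G$, let $\alpha(G)$, $\omega(G)$ and $\chi(G)$ be its independence, clique and chromatic numbers, and let $\theta(G)$ be the least number of cliques that cover its vertices.

A \emph{realisation} of a nonincreasing sequence $D=(d_1,\ldots,d_n)$ is a graph on $[n]$ in which each vertex $v$ has degree $d_v$. If one exists, $D$ is a \emph{degree sequence}. We write $\amin(D)$, $\omega_{\min}(D)$, $\chi_{\min}(D)$ and $\tmin(D)$ for the least values of the four parameters over all realisations of $D$. Thus $\amin(D)$ is the best lower bound on independence number that can be deduced from the degrees.

Many lower bounds for $\amin(D)$ are known, including those of Caro and Wei \cite{Ca,We} and of Murphy \cite{Mu}. Another comes from the algorithm MAX \cite{Gr}, which deletes vertices of maximum degree until no edges remain. The smallest set that MAX can return on a realisation of $D$ has size $R(D)$, the \emph{residue} of $D$ \cite{FMS,GK}. Franceti\'c, Herke and Horsley \cite{FHH} determined the corresponding worst case for $k$-independence in multigraphs. Such results are tight for the algorithm, but they leave open how far the algorithm's guarantee is from the truth.

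Much less is known about $\amin(D)$ itself. Nelson and Radcliffe \cite{NR} showed that $\amin(D)\leq R(D)+1$ when $d_1-d_n\leq1$. Bessy and Rautenbach \cite{BR} gave upper bounds on $\chi_{\min}(D)$, and showed that $\chi_{\min}(D)$ and $\amin(D)$ can be computed in polynomial time when $d_1$ is bounded. The classical structural result is Erd\H{o}s's strengthening of Tur\'an's theorem \cite{Er}: the degrees of a graph with clique number $r$ are bounded above, term by term, by those of an $r$-colourable graph. Our main result is that one more colour allows every degree to be kept exactly.

Call a partition of $[n]$ \emph{realisable} if all its parts are cliques in some realisation of $D$. Let $\iota(D)$ be the least number of parts in a realisable interval partition.

\begin{theorem}\label{t:main}
Every degree sequence $D$ satisfies
\[\amin(D)\leq\tmin(D)\leq\iota(D)\leq\amin(D)+1.\]
Consequently $\omega_{\min}(D)\leq\chi_{\min}(D)\leq\omega_{\min}(D)+1$.
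\end{theorem}

The second statement follows from the first by taking complements. A $5$-cycle together with $a-2$ isolated vertices shows that $\tmin(D)=a+1$ and $\amin(D)=a$ can occur for each $a\geq2$. The \emph{largest} chromatic and clique numbers of a degree sequence behave differently: Dvo\v{r}\'ak and Mohar \cite{DM} proved the tight bound $\chi_{\max}\leq\frac65\omega_{\max}+\frac35$.

Lemma~\ref{l:tutte} expresses realisability by explicit inequalities. It is also a factor problem, and so can be tested in polynomial time. Hence Theorem~\ref{t:main} determines $\amin(D)$ to within $1$ in time $n^{\amin(D)+O(1)}$. Our other two results show what can be achieved in polynomial time when $\amin(D)$ is unbounded.

\begin{theorem}\label{t:max}
Every degree sequence $D$ satisfies
\[R(D)\leq\amin(D)\leq\tmin(D)<R(D)+\ln(d_1+1)+3.\]
There are degree sequences with $d_1$ arbitrarily large and $\amin(D)>R(D)+\ln(d_1+1)-2$.
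\end{theorem}

Bauer, Hakimi, Kahl and Schmeichel \cite{BHKS} conjectured that $\omega_{\min}$, or equivalently $\amin$, is hard to compute. We show that it is hard even to approximate it much better than the residue does. The form of the \emph{exponential time hypothesis} \cite{IP} that we use is that 3-SAT with $N$ variables cannot be solved in time $2^{o(N)}$.

\begin{theorem}\label{t:hard}
For each fixed integer $C\geq0$ it is NP-hard, given a degree sequence $D$ and an integer $a$, to distinguish $\tmin(D)\leq a$ from $\amin(D)>a+C$. Under the exponential time hypothesis there is an $\varepsilon>0$ such that no polynomial time algorithm approximates $\amin(D)$ or $\tmin(D)$ with additive error at most $\varepsilon\ln n/\ln\ln n$ for all large $n$.
\end{theorem}

Section~\ref{s:prelim} sets up notation and a criterion for realisability. In Section~\ref{s:main} we deduce Theorem~\ref{t:main} from a lemma that is proved in Section~\ref{s:lemma}. Theorems~\ref{t:max} and~\ref{t:hard} are proved in Sections~\ref{s:max} and~\ref{s:hard}, and Section~\ref{s:open} records what remains open.

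\section{Definitions and preliminary results}\label{s:prelim}

In Sections~\ref{s:prelim}--\ref{s:lemma} we fix a degree sequence $D=(d_1,\ldots,d_n)$. We write $\cP(v)$ for the part of a partition $\cP$ that contains $v$.

\begin{definition}[{\bf fit, move}]
A partition $\cP$ of a set $J$ \emph{fits} a function $\gamma$ if $|\cP(v)|\leq\gamma(v)+1$ for all $v\in J$. A \emph{move} takes one element out of its part and puts it in another part or in a new part of its own. Empty parts are discarded.
\end{definition}

The next lemma is the greedy argument behind \cite{Er} and \cite{Mu}.

\begin{lemma}\label{l:greedy}
For every graph $G$, some partition of $V(G)$ into at most $\alpha(G)$ parts fits $\deg_G$.
\end{lemma}

\begin{proof}
Repeatedly choose a vertex of minimum degree in the remaining graph, and remove its closed neighbourhood as a part. The chosen vertices are independent, and each vertex in a part of size $s$ has degree at least $s-1$.
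\end{proof}

\begin{lemma}\label{l:intervals}
Let $\gamma$ be a nonincreasing integer function on an interval $J\subseteq[n]$.
\begin{itemize}
\item[\textup{(i)}] If a partition of $J$ into $m$ parts fits a rearrangement of $\gamma$, then an interval partition of $J$ into $m$ parts fits $\gamma$.
\item[\textup{(ii)}] Any two interval partitions of $J$ that fit $\gamma$ and have at most $a$ parts are joined by a sequence of moves through partitions of the same kind.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let the part sizes be $s_1\geq\cdots\geq s_m$. At least $s_1+\cdots+s_i$ values of $\gamma$ are at least $s_i-1$. So the intervals of sizes $s_1,\ldots,s_m$, taken from left to right, fit $\gamma$.

For (ii), suppose that an interval $I$ other than the leftmost has $|I|\leq\gamma(\max I)$. Move the element immediately before $I$ into $I$. The new partition fits $\gamma$, has no more parts, and has a smaller sum of left endpoints. Repeating this, we reach a partition in which every interval $I$ other than the leftmost has size $\gamma(\max I)+1$. Reading from the right shows that only one such partition fits $\gamma$. The result follows because moves are reversible.
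\end{proof}

\begin{definition}[{\bf $j$-remainder}]
A function $\gamma$ on $[n]\setminus[j]$ is a \emph{$j$-remainder} if $\gamma=\deg_{G-[j]}$ for some realisation $G$ of $D$.
\end{definition}

\begin{lemma}\label{l:sort}
If the values of a $j$-remainder on a subset of its domain are sorted into nonincreasing order, then the result is a $j$-remainder.
\end{lemma}

\begin{proof}
Let $\gamma=\deg_{G-[j]}$. It suffices to exchange the values at $v<w$ when $t=\gamma(w)-\gamma(v)>0$. Exchange the labels $v$ and $w$ inside $G-[j]$, leaving the edges that meet $[j]$ unchanged. Now $v$ has degree $d_v+t$ and $w$ has degree $d_w-t$. Since $d_v-\gamma(v)\geq d_w-\gamma(w)+t$, there are $t$ vertices of $[j]$ adjacent to $v$ but not to $w$. Join these to $w$ instead.
\end{proof}

\begin{definition}[{\bf obstruction}]
Let $\cP$ be a partition of $[n]$. An unordered pair $vw$ of distinct vertices is \emph{internal} if $\cP(v)=\cP(w)$ and \emph{crossing} otherwise. For $y\in\mathbb{R}^n$ let
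\begin{align}
f_{\cP}(y)&=\sum_v d_vy_v-\sum_{vw\text{ internal}}(y_v+y_w)-\sum_{vw\text{ crossing}}(y_v+y_w)^+\label{e:f1}\\
&=\sum_v d_vy_v-\sum_{vw}(y_v+y_w)^++\sum_{vw\text{ internal}}(y_v+y_w)^-.\label{e:f2}
\end{align}
An \emph{obstruction} for $\cP$ is a vector $y\in\{-1,0,1\}^n$ with $f_{\cP}(y)>0$.
\end{definition}

\begin{example}\label{ex:c5}
Let $D=(2,2,2,2,2)$. Then $(1,1,-1,-1,-1)$ is an obstruction for $\{\{1,2\},\{3,4,5\}\}$, and $(-1,-1,-1,1,1)$ is an obstruction for $\{\{1,2,3\},\{4,5\}\}$. In both cases $f_{\cP}(y)=2$.
\end{example}

We use Tutte's factor theorem \cite{Tu} in the following form. Let $\Gamma$ be a graph and $b$ a nonnegative integer function on its vertices. Write $b(S)=\sum_{v\in S}b(v)$, and write $e(A,S)$ for the number of edges between $A$ and $S$. For disjoint sets $S$ and $T$, let $o(S,T)$ count the components $A$ of $\Gamma-S-T$ with $b(A)+e(A,S)$ odd. Then $\Gamma$ has a spanning subgraph with degrees $b$ if and only if
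\begin{equation}\label{e:tutte}
b(T)-b(S)+\sum_{v\in S}\deg_{\Gamma-T}(v)-o(S,T)\geq0
\end{equation}
for all such $S$ and $T$. The left side always has the parity of $b(V(\Gamma))$. As in the work of Fulkerson, Hoffman and McAndrew \cite{FHM}, the term $o(S,T)$ turns out to be unnecessary in our setting.

\begin{lemma}\label{l:tutte}
A partition $\cP$ of $[n]$ is realisable if and only if it has no obstruction.
\end{lemma}

\begin{proof}
Every realisation $G$ has $\sum_vd_vy_v=\sum_{vw\in E(G)}(y_v+y_w)$. If $G$ contains all internal pairs, this gives $f_{\cP}(y)\leq0$.

Conversely, suppose there is no obstruction. Let $\Gamma$ be the complete multipartite graph of crossing pairs, and let $b(v)=d_v+1-|\cP(v)|$. Taking $y$ to be $-1$ at $v$ and $0$ elsewhere shows that $b(v)\geq0$. Also $b([n])$ is even. It remains to check \eqref{e:tutte}. Let $y$ be $1$ on $S$, $-1$ on $T$ and $0$ on $U=[n]\setminus(S\cup T)$. The left side of \eqref{e:tutte} is $-f_{\cP}(y)-o(S,T)$. If $o(S,T)\leq1$, this is even and at least $-1$, and so is nonnegative.

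Otherwise $\Gamma[U]$ is disconnected, so it has no edges. For each $w\in U$, change $y_w$ to the sign of $b(w)-e(\{w\},S)$. This increases $f_{\cP}$ by $\sum_{w\in U}|b(w)-e(\{w\},S)|\geq o(S,T)$. The new vector is not an obstruction, so \eqref{e:tutte} holds.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We reserve one part for vertices of large degree, and let it grow from the empty set to $[n]$. Along the way we meet two kinds of obstruction. Roughly, one says that the reserved part cannot find enough neighbours, and the other says that it cannot accept all the edges that must be sent to it. The main point is that a single move cannot take us from the first kind to the second.

\begin{definition}[{\bf layout}]
A \emph{layout} consists of a possibly empty set $Z\subseteq[n]$, its \emph{head}, and a partition of $[n]\setminus Z$, its \emph{body}. We regard it as a partition of $[n]$ in which $Z$, if nonempty, is a part.
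\end{definition}

\begin{definition}[{\bf high, low}]
Let $y$ be an obstruction for a layout with head $Z=[j]\cup\{q\}$, where $q>j$. We call $y$ \emph{high} if $y_v=1$ for all $v\in Z$. We call $y$ \emph{low} if
\[y_q=-1\quad\text{and}\quad|Z\cup\{v:y_v=1\}|>d_{j+1}.\]
\end{definition}

In Example~\ref{ex:c5}, with the first part as head, the first obstruction is high and the second is low. The next lemma is proved in Section~\ref{s:lemma}.

\begin{lemma}\label{l:key}
Let $0\leq j<n$, let $\gamma$ be a $j$-remainder, and let $\cP$ and $\cP'$ be layouts whose bodies fit $\gamma$.
\begin{itemize}
\item[\textup{(i)}] If $\cP$ has head $[j]$ and an obstruction $y$ equal to $1$ on $[j]$, then $y_q=1$ for some $q>j$.
\item[\textup{(ii)}] If $\cP$ has head $[j+1]$ and has an obstruction, then it has a high or a low obstruction.
\item[\textup{(iii)}] Suppose $\cP$ and $\cP'$ both have head $[j]\cup\{q\}$, where $q>j$, and their bodies are equal or differ by a move. If $\cP$ has a high obstruction, then $\cP'$ has no low obstruction.
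\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof of Theorem~\ref{t:main}}]
Only the inequality $\iota(D)\leq\amin(D)+1$ needs proof. Let $G$ be a realisation of $D$, let $a=\alpha(G)$, and suppose that $\iota(D)>a+1$. By Lemma~\ref{l:tutte}, every interval partition of $[n]$ into at most $a+1$ parts has an obstruction.

For $0\leq j\leq n$, let $\gamma_j$ be the nonincreasing rearrangement of $\deg_{G-[j]}$. It is a $j$-remainder by Lemma~\ref{l:sort}. Since $\alpha(G-[j])\leq a$, Lemmas~\ref{l:greedy} and~\ref{l:intervals}(i) give a layout $\cP_j$ with head $[j]$ whose body consists of at most $a$ intervals and fits $\gamma_j$.

We show by induction that $\cP_j$ has an obstruction equal to $1$ on $[j]$. For $j=n$ this is a contradiction, because $f_{\cP_n}(1,\ldots,1)=\sum_vd_v-n(n-1)\leq0$. The case $j=0$ is immediate. So let $j<n$, let $y$ be such an obstruction for $\cP_j$, and put $u=j+1$.

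\smallskip
\noindent{\bf Step 1.} Let $\cQ$ be obtained from $\cP_j$ by moving $u$ into the head. We show that $\cQ$ has a high obstruction. It is an interval partition with at most $a+1$ parts, and its body fits $\gamma_j$. So by Lemma~\ref{l:key}(ii) it suffices to rule out a low obstruction $y'$ for $\cQ$.

By Lemma~\ref{l:key}(i), $y_q=1$ for some $q\geq u$. Let $\cR$ be obtained from $\cP_j$ by moving $q$ into the head. Its body fits $\gamma_j$. Pairs containing $q$ contribute nothing to the last sum in \eqref{e:f2}, so $y$ is a high obstruction for $\cR$.

Let $\cR'$ be obtained from $\cQ$ by exchanging $u$ and $q$. Its head is $[j]\cup\{q\}$, and its body fits $\gamma_j$ because $\gamma_j(u)\geq\gamma_j(q)$. If $\cP_j(u)=\cP_j(q)$ then $\cR'=\cR$. Otherwise $\cR'$ is obtained from $\cR$ by moving $u$ into the place vacated by $q$. Let $y''$ be $y'$ with its entries at $u$ and $q$ exchanged. Since $y'_u=-1$,
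\[f_{\cR'}(y'')-f_{\cQ}(y')=(d_u-d_q)(y'_q-y'_u)\geq0.\]
Hence $y''$ is a low obstruction for $\cR'$, contrary to Lemma~\ref{l:key}(iii).

\smallskip
\noindent{\bf Step 2.} Let $J=[n]\setminus[j+1]$, and let $\gamma$ be obtained from $\deg_{G-[j]}$ by sorting only its values on $J$. By Lemma~\ref{l:sort}, $\gamma$ is a $j$-remainder. On $J$ we have $\gamma\geq\gamma_j$, since $\gamma$ lists the degrees of $G-[j]$ with one omitted and $\gamma_j$ lists them with a largest one omitted. We also have $\gamma\geq\gamma_{j+1}$ on $J$, since deleting $u$ increases no degree.

Thus the bodies of $\cQ$ and $\cP_{j+1}$ both fit $\gamma$. By Lemma~\ref{l:intervals}(ii) they are joined by moves through interval partitions of $J$ that fit $\gamma$ and have at most $a$ parts. With head $[j+1]$, each of these forms a layout that has an obstruction. By Lemma~\ref{l:key}(ii) and (iii), if one of these layouts has a high obstruction then so does the next. So $\cP_{j+1}$ has a high obstruction, and the induction is complete.
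\end{proof}

\section{Proof of Lemma~\ref{l:key}}\label{s:lemma}

All three parts rest on one inequality.

\begin{lemma}\label{l:trunc}
Let $0\leq j<n$, and let $\cP$ be a layout with head $Z\supseteq[j]$ whose body fits a $j$-remainder $\gamma$. Let $z\in\mathbb{R}^n$ be nonnegative on $Z$. Suppose that $z_v\leq0$ for all $v>j$, or that $z$ has more than $d_{j+1}$ nonnegative entries. Then
\[f_{\cP}(z)\leq-\sum_{v\notin Z}\bigl(\gamma(v)+1-|\cP(v)|\bigr)z_v^-\leq0.\]
\end{lemma}

\begin{proof}
We first reduce the second hypothesis to the first. Suppose that $v>j$ and $z_v=t>0$, and lower $z_v$ to $0$. The first sum in \eqref{e:f1} decreases by $d_vt\leq d_{j+1}t$. The contribution of a pair $vw$ to $f_{\cP}$ does not decrease, and it increases by $t$ if $z_w\geq0$. There are at least $d_{j+1}$ such vertices $w$, so $f_{\cP}$ does not decrease. Neither the set of nonnegative entries nor any $z_w^-$ has changed, so we can repeat this.

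Now suppose that $z_v\leq0$ for all $v>j$, and take a realisation $G$ with $\gamma=\deg_{G-[j]}$. Treating the edges of $G-[j]$ separately gives
\[\sum_vd_vz_v=\sum_{vw\in E(G)}(z_v+z_w)\leq\sum_{vw}(z_v+z_w)^+-\sum_{v\notin Z}\gamma(v)z_v^-.\]
Since $z$ is nonnegative on $Z$ and nonpositive elsewhere, the last sum in \eqref{e:f2} equals $\sum_{v\notin Z}(|\cP(v)|-1)z_v^-$. The result follows.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{l:key}}]
Part (i) is immediate from Lemma~\ref{l:trunc}.

For (ii), choose $y\in\{-1,0,1\}^n$ to maximise $f_{\cP}$. Permuting entries within the head affects only the first sum in \eqref{e:f1}, so we may assume that $y_1\geq\cdots\geq y_{j+1}$. If $y_{j+1}=-1$, raising this entry to $0$ changes $f_{\cP}$ by
\[d_{j+1}+1-|[j+1]\cup\{v:y_v=1\}|.\]
This change is not positive, so $y$ is low. Otherwise $y$ is nonnegative on the head, and Lemma~\ref{l:trunc} shows that the number $m$ of its nonnegative entries is at most $d_{j+1}$. If $y_{j+1}=0$, raising it to $1$ would change $f_{\cP}$ by $d_{j+1}+1-m>0$. So $y_{j+1}=1$ and $y$ is high.

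For (iii), suppose that $y$ is a high obstruction for $\cP$ and $y'$ is a low obstruction for $\cP'$. Let $B$ be the part of $\cP$ that receives the moved vertex. Take $B=\emptyset$ if that vertex forms a new part or if $\cP'=\cP$. Any pair that becomes internal joins the moved vertex to some $b\in B$. As all entries of $y'$ lie in $[-1,1]$, \eqref{e:f2} gives
\begin{equation}\label{e:a}
f_{\cP'}(y')\leq f_{\cP}(y')+\sum_{b\in B}(1-y'_b).
\end{equation}

Let $z=y+y'$. Then $z$ is nonnegative on the head and wherever $y'$ equals $1$, so it has more than $d_{j+1}$ nonnegative entries. The body of $\cP'$ fits $\gamma$, so $\gamma(b)\geq|B|$ for all $b\in B$. By Lemma~\ref{l:trunc},
\begin{equation}\label{e:b}
f_{\cP}(z)\leq-\sum_{b\in B}z_b^-.
\end{equation}

By \eqref{e:f1}, $f_{\cP}(z)-f_{\cP}(y)-f_{\cP}(y')$ is the sum, over the crossing pairs $vw$ of $\cP$, of the nonnegative terms
\[(y_v+y_w)^++(y'_v+y'_w)^+-(z_v+z_w)^+.\]
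For $b\in B$ the pair $qb$ is crossing. Since $y_q=1$ and $y'_q=-1$, its term is $1+y_b-z_b^+$. Together with \eqref{e:b} this gives
\[f_{\cP}(y)+f_{\cP}(y')\leq-\sum_{b\in B}\bigl(z_b^-+1+y_b-z_b^+\bigr)=-\sum_{b\in B}(1-y'_b).\]
Now \eqref{e:a} gives $f_{\cP}(y)+f_{\cP'}(y')\leq0$, although both terms are positive.
\end{proof}

\section{The accuracy of MAX}\label{s:max}

For Theorems~\ref{t:max} and~\ref{t:hard} we use a parameter that is slightly less precise than $\iota(D)$ but is defined by far fewer inequalities.

\begin{definition}[{\bf system, $\kappa$}]
A \emph{system} $I=(L,g,c)$ consists of a finite set $L$, a positive integer function $g$ on $L$, and integers $c_1\geq\cdots\geq c_h\geq0$. Given a partition $\cP$ of $L$, the \emph{surplus} of $v\in L$ is $e(v)=g(v)-|\cP(v)|$. We call $\cP$ \emph{feasible} if all surpluses are nonnegative and
\[\sum_{v\in L}\min(e(v),j)\geq c_1+\cdots+c_j\quad\text{for all }j\in[h].\]
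Let $\kappa(I)$ be the least number of parts in a feasible partition, or $\infty$ if there is none.
\end{definition}

Appending zeros to $c$ does not affect feasibility. Given a nonincreasing sequence $D=(d_1,\ldots,d_n)$ of nonnegative integers, define a system $I_D$ by
\[h=\max\{i:d_i\geq i-1\},\qquad L=[n]\setminus[h],\qquad g(v)=d_v+1,\qquad c_i=d_i-h+1.\]
Then $h\leq d_1+1$, and $d_v\leq h-1$ for all $v\in L$.

\begin{lemma}\label{l:kappa}
Let $D$ be a nonincreasing sequence of nonnegative integers with even sum.
\begin{itemize}
\item[\textup{(i)}] If $G$ realises $D$, then every partition of $L$ that fits $\deg_{G-[h]}$ is feasible for $I_D$. In particular $\kappa(I_D)\leq\amin(D)$.
\item[\textup{(ii)}] If $\kappa(I_D)$ is finite, then $D$ is a degree sequence and $\tmin(D)\leq\kappa(I_D)+2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), each $v\in L$ has at most $e(v)$ neighbours in $[h]$, and each $i\in[h]$ has at least $c_i$ neighbours in $L$. Counting the edges between $[j]$ and $L$ gives feasibility. Now apply Lemma~\ref{l:greedy} to $G-[h]$.

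For (ii), let $\cP$ be feasible. By the Gale--Ryser theorem \cite{Ga,Ry}, this means that there is a bipartite graph in which each $i\in[h]$ has degree $c_i$ and each $v\in L$ has degree at most $e(v)$. So there is a graph $F$ on $[n]$ in which $[h]$ and the parts of $\cP$ are cliques, and in which $\delta(v)=d_v-\deg_F(v)$ is zero on $[h]$ and nonnegative on $L$. Choose such an $F$ to maximise $\sum_{v\in L}v\deg_F(v)$. Let $Q=\{v:\delta(v)>0\}$ and $q=|Q|$.

The set $Q$ is a clique, since otherwise we could add an edge. If $x<x'$ are in $Q$, then each neighbour of $x$ in $[h]$ is adjacent to $x'$, since otherwise we could join it to $x'$ instead. Each $x\in Q$ has at least
\[h-\bigl(d_x-\delta(x)-(q-1)\bigr)\geq\delta(x)+q\]
non-neighbours in $[h]$, and these sets of non-neighbours are nested. We can therefore list $[h]$ as $u_1,\ldots,u_h$ so that each $x\in Q$ is adjacent to none of $u_1,\ldots,u_{\delta(x)+q}$.

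List $Q$ as $x_0,\ldots,x_{q-1}$, beginning with the vertices at which $\delta$ is odd. There is an even number of these. Define matchings
\[M_i=\begin{cases}
\{u_{2t-1}u_{2t+i}:1\leq t\leq\lceil\delta(x_i)/2\rceil\}&\text{if $i$ is even;}\\
\{u_{2t}u_{2t+i}:1\leq t\leq\lfloor\delta(x_i)/2\rfloor\}&\text{if $i$ is odd.}
\end{cases}\]
All subscripts in $M_i$ are at most $\delta(x_i)+q$. Each edge has an even and an odd subscript, and the even one minus the odd one is $i+1$ or $-i$ according as $i$ is even or odd. So the matchings are edge-disjoint.

For each $i$, delete $M_i$ from $F$ and join $x_i$ to the vertices covered by $M_i$. All degrees are now correct, except that for even $i$ with $\delta(x_i)$ odd, $x_i$ has one edge too many and $x_{i+1}$ has one too few. In that case $u_1$ is covered by $M_i$ but not by $M_{i+1}$, and we replace $x_iu_1$ by $x_{i+1}u_1$. The resulting graph realises $D$. It is covered by the parts of $\cP$ and the two cliques $\{u_1,u_3,\ldots\}$ and $\{u_2,u_4,\ldots\}$.
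\end{proof}

A \emph{Havel--Hakimi step} deletes a largest term $i\geq1$ of a sequence and subtracts $1$ from the $i$ largest remaining terms. A sequence is a degree sequence exactly when repeated steps end in a list of zeros, and $R(D)$ is the length of that list. The inequality $R(D)\leq\amin(D)$ is due to Favaron, Mah\'eo and Sacl\'e \cite{FMS}.

Let $W(D)=\sum_v1/(d_v+1)$. A step removes $1/(i+1)$ from $W$ and adds at least $1/(i(i+1))$ for each of $i$ terms. So $W$ never decreases, and it ends at $R(D)$.

\begin{proof}[{\bf Proof of Theorem~\ref{t:max}}]
Perform the steps on $D$, subtracting from later terms in case of a tie so that the sequence stays sorted. Joining each deleted vertex to those whose terms it reduced gives a realisation $G$. Either the degree sequence $D'$ of $G-[h]$ occurs in the process, or it consists of at most $R(D)$ zeros. In both cases $W(D')\leq R(D)$.

If $L$ is empty then $\kappa(I_D)=0$. Otherwise list $L$ by nondecreasing degree in $G-[h]$ and cut it into consecutive parts as follows. If the first vertex of the $i$th part has degree $t_i-1$, let that part have $t_i$ vertices, or all the remaining vertices if there are fewer. Say there are $m$ parts. Then $\kappa(I_D)\leq m$ by Lemma~\ref{l:kappa}(i). Since $1\leq t_1\leq\cdots\leq t_m\leq h$,
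\[R(D)\geq W(D')>\sum_{i=1}^{m-1}\frac{t_i}{t_{i+1}}\geq\sum_{i=1}^{m-1}\Bigl(1+\ln\frac{t_i}{t_{i+1}}\Bigr)\geq m-1-\ln h.\]
Lemma~\ref{l:kappa}(ii) now gives the upper bound.

For sharpness, let $\Delta$ be a positive multiple of $4$. Let $D$ have one term $0$, $i$ terms equal to $i$ for each $i\in[\Delta]$, and $2(\Delta+1)$ further terms equal to $\Delta$. Its sum is even, and
\[W(D)=\Delta+4-\sum_{i=1}^{\Delta+1}\frac1i<\Delta+\frac72-\ln(\Delta+1).\]
We claim that, whenever the largest term in the process is $i\geq2$, the terms less than $i-1$ are exactly those of $D$. This holds initially. When it holds, the terms equal to $i-1$ or $i$ contribute at least $2$ to $W$, because $W$ has not decreased. So there are at least $2i$ of them and the next step affects only these. If it affects only terms equal to $i$, then $W$ is unchanged. Otherwise no term equal to $i$ survives, and $W$ increases by at most $\frac1{i-1}-\frac1{i+1}$. The claim persists in both cases.

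Once all terms are at most $1$, the number of ones is even, and the process ends in zeros with no further change to $W$. So $D$ is a degree sequence and
\[R(D)\leq W(D)+\tfrac32<\Delta+5-\ln(\Delta+1).\]

In any realisation, repeatedly choose a remaining vertex of least original degree and delete its closed neighbourhood. For $0\leq i\leq\Delta$, more than $1+\cdots+i$ vertices have degree at most $i$. By induction, the first $i$ choices therefore delete at most $1+\cdots+i$ vertices. After $\Delta$ choices more than $2(\Delta+1)$ vertices remain, which allows three more choices. Hence $\amin(D)\geq\Delta+3$, as required.
\end{proof}

\section{Hardness of approximation}\label{s:hard}

By Lemma~\ref{l:kappa} it is enough to show that $\kappa$ is hard to approximate. We encode a formula in the positions of the boundaries between parts, and we amplify the gap by repeating the encoding at larger and larger scales.

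\begin{lemma}\label{l:sysint}
Let $I=(L,g,c)$ have a feasible partition, and order $L$ so that $g$ is nondecreasing. Then some interval partition with $\kappa(I)$ parts is feasible.
\end{lemma}

\begin{proof}
Take an optimal partition $\cP$ and sort the numbers $|\cP(v)|$ into nondecreasing order by exchanging inverted pairs. Each exchange replaces two surpluses by two numbers that lie between them and have the same sum. This preserves nonnegativity and, by concavity, does not decrease $\sum_v\min(e(v),j)$. The sorted numbers are those of an interval partition with the same part sizes.
\end{proof}

Say that a system is \emph{bounded by $B$} if $|L|$, the length of $c$ and all values of $g$ are at most $B$. Call it \emph{proper} if the partition into singletons is feasible and $\sum_ic_i+\sum_v(g(v)-1)$ is even.

\begin{lemma}\label{l:extend}
Let $\Phi$ be a 3-CNF formula with $N\geq1$ variables and $m\geq1$ clauses, and put $p=2N+1$ and $P=\max(p,m)$. Let $I$ be a proper system bounded by a positive integer $B$. In time polynomial in $P$ and $B$ one can construct a proper system $I'$ bounded by $(10P)^6B$ such that $\kappa(I')\leq\kappa(I)+p$ if and only if $\Phi$ is satisfiable.
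\end{lemma}

\begin{proof}
Write $I=(L,g,c)$, extending $c$ by zeros as needed. Put $u=100PB$ and $\Lambda=400P^3u$.

\smallskip
\noindent{\bf The construction.} For $y\in\mathbb{Z}^p$, give the $r$th variable the \emph{value} $u-(y_1+\cdots+y_{2r-1})$ and give its negation the value $y_{2r}$. The sum of the values of the literals in the $t$th clause has the form
\[\lambda_t(y)=\beta_tu-\sum_{i=1}^pa_{t,i}y_i,\]
with integers $0\leq\beta_t\leq3$ and $|a_{t,i}|\leq3$. Put $a_{0,i}=0$ and $\beta_0=\frac12$. For $t\in[m]$ let
\[n_{t,i}=\Lambda(10+a_{t,i}-a_{t-1,i})\geq4\Lambda\quad\text{and}\quad n_t=\sum_{i=1}^pn_{t,i}.\]
Thus $n_{1,i}+\cdots+n_{t,i}=\Lambda(10t+a_{t,i})$.

For each $i\in[p]$ take a set $V_i$ of $s_i=(13m+i)\Lambda$ new elements, and give each $v\in V_i$ a \emph{level} $\ell(v)$ as follows.
\begin{itemize}
\item If $i$ is even, $u$ elements have level $0$. These are the \emph{guards}.
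\item For each $t\in[m]$, $n_{t,i}$ elements have level $(4t-2)u$.
\item All other elements have level $(4m+2)u$.
\end{itemize}
Set $g(v)=s_i+B+\ell(v)$ for $v\in V_i$, and let $L^*=V_1\cup\cdots\cup V_p$. List $L,V_1,\ldots,V_p$ in turn, each by nondecreasing $g$. As $(4m+2)u\leq\Lambda$, the function $g$ is nondecreasing on the whole list.

For $0\leq t\leq m$ let $j_t=B+4tu$. Let $b$ be the function on $[0,j_m]$ that is zero on $[0,B]$, is linear on each $[j_{t-1},j_t]$, and satisfies
\[b(j_t)=\sum_{r=1}^tn_r(4t-4r+2)u+\Lambda u\bigl(\beta_t-\tfrac12\bigr).\]
Its slope on $[j_{t-1},j_t]$ is $n_1+\cdots+n_{t-1}+\frac12n_t+\frac14\Lambda(\beta_t-\beta_{t-1})$. This is an integer between $n_1+\cdots+n_{t-1}$ and $n_1+\cdots+n_t$. Hence
\[c'_j=c_j+|L^*|-\bigl(b(j)-b(j-1)\bigr)\qquad(1\leq j\leq j_m)\]
is a nonincreasing sequence of nonnegative integers. Let $I'=(L\cup L^*,g,c')$. It is bounded by $B+14P^2\Lambda\leq(10P)^6B$.

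For a partition of $L\cup L^*$, write
\[\Pi(j)=\sum_{v\in L^*}(j-e(v))^+\quad\text{and}\quad\rho(j)=\sum_{v\in L}\min(e(v),j)-\sum_{i=1}^jc_i.\]
Note that $\rho(j)\leq B^2$. The partition is feasible exactly when its surpluses are nonnegative and
\begin{equation}\label{e:feas}
\Pi(j)\leq b(j)+\rho(j)\quad\text{for all }j\in[j_m].
\end{equation}
The partition into singletons has $\Pi(j)=0$ and $\rho(j)\geq0$ in this range. The parity condition is preserved because $|L^*|$, $b(j_m)$ and the number of elements at each level of each $V_i$ are even. So $I'$ is proper.

\smallskip
\noindent{\bf An estimate.} Number the elements of $L^*$ from $1$, and let $S_i=s_1+\cdots+s_i$. Consider a partition with nonnegative surpluses whose last parts are the possibly empty intervals
\begin{equation}\label{e:parts}
C_i=(S_{i-1}+x_{i-1},\,S_i+x_i]\qquad(i\in[p]),
\end{equation}
where $x_0\geq0$, $x_p=0$ and all $|x_i|\leq3pu$. Put $y_i=x_i-x_{i-1}$, so that $|C_i|=s_i+y_i$. For $t\in[m]$ let
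\[\Sigma_t=\sum_{i=1}^p\ \sum_{v\in V_i,\ \ell(v)>0}(4tu-\ell(v)+y_i)^+.\]
An element of $V_i\cap C_i$ that is not a guard contributes equally to $\Sigma_t$ and $\Pi(j_t)$. Each $V_i$ has at most $7pu$ other elements, and each of these contributes between $0$ and $10Pu$ to either sum. Therefore
\begin{equation}\label{e:error}
|\Pi(j_t)-\Sigma_t|\leq70P^3u^2\leq\tfrac14\Lambda u-B^2.
\end{equation}
Keeping only the levels below $4tu$ in $\Sigma_t$, and using $\sum_iy_i=-x_0$, we obtain
\begin{equation}\label{e:linear}
\Sigma_t\geq\sum_{i=1}^p\sum_{r=1}^tn_{r,i}\bigl((4t-4r+2)u+y_i\bigr)=b(j_t)+\Lambda\bigl(\tfrac12u-\lambda_t(y)-10tx_0\bigr).
\end{equation}
Equality holds if all $|y_i|\leq2u$.

\smallskip
\noindent{\bf From an assignment to a partition.} Suppose $\Phi$ has a satisfying assignment. Put $x_0=x_p=0$. Let $(x_{2r-1},x_{2r})$ be $(0,0)$ if the $r$th variable is true and $(u,2u)$ if it is false. Then $-2u\leq y_i\leq u$, true literals have value $u$, and false literals have value $0$. Take an optimal partition for $I$ together with the parts \eqref{e:parts}. Then $\rho(j)\geq0$ for all $j$.

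If the first element of $C_i$ is a guard then $y_i=0$. Otherwise it is an element of $V_i$ of level $2u$. In both cases all surpluses in $C_i$ are at least $B$, so $\Pi(j)=0$ for $j\leq B$. Since $\lambda_t(y)\geq u$, \eqref{e:error} and \eqref{e:linear} give $\Pi(j_t)\leq b(j_t)$ for all $t\in[m]$. As $\Pi$ is convex and $b$ is linear between consecutive $j_t$, \eqref{e:feas} holds. So $\kappa(I')\leq\kappa(I)+p$.

\smallskip
\noindent{\bf From a partition to an assignment.} Suppose $\kappa(I')\leq\kappa(I)+p$, and take an optimal interval partition by Lemma~\ref{l:sysint}. For $j\leq B$, \eqref{e:feas} gives $\rho(j)\geq0$. Restricting the partition to $L$ decreases no surplus, so the restriction is feasible for $I$. Hence at most $p$ parts avoid $L$. Adding empty parts at the end if necessary, write these in the form \eqref{e:parts} with $x_p=0$. At most one part meets both $L$ and $L^*$, and it has size at most $B$. So $0\leq x_0\leq B$.

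Suppose $x_{i-1}\leq3pu$. Since $3pu<n_{1,i}$, the first element of $C_i$, if there is one, has $g$ at most $s_i+B+2u$. Its surplus is nonnegative, so $y_i\leq3u$. This also holds if $C_i$ is empty. By induction, $y_i\leq3u$ for all $i$, and $x_i\leq B+3iu\leq3pu$ for $i<p$. Since $x_p=0$, we also have $x_i\geq-3pu$. So the estimate applies, and \eqref{e:feas}, \eqref{e:error} and \eqref{e:linear} give
\[\lambda_t(y)\geq\tfrac14u-10mB>3B\quad\text{for all }t\in[m].\]
Thus each clause contains a literal of value greater than $B$.

If the $r$th variable has value greater than $B$, then $x_{2r-1}<x_0+u-B\leq u$. So $C_{2r}$ is empty or begins no later than the last guard of $V_{2r}$. Hence $|C_{2r}|\leq s_{2r}+B$, and the negation of the variable has value $y_{2r}\leq B$. The literals of value greater than $B$ can therefore all be made true, and this satisfies $\Phi$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:hard}}]
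Start with the empty system and $B=1$, and apply Lemma~\ref{l:extend} $T$ times with the same formula $\Phi$. We obtain a proper system $(L,g,c)$ bounded by $h=(10P)^{6T}$. Extend $c$ by zeros to length $h$. Let $D$ consist of the terms $c_i+h-1$ for $i\in[h]$ and $g(v)-1$ for $v\in L$. Then $D$ has even sum and length $n\leq2h$, and our system is $I_D$. By Lemma~\ref{l:kappa}, $D$ is a degree sequence, and
\[\tmin(D)\leq Tp+2\ \text{ if $\Phi$ is satisfiable},\qquad\amin(D)\geq Tp+T\ \text{ otherwise}.\]
Taking $T=C+3$ gives a polynomial time reduction and proves the first statement.

For the second, remove repeated clauses so that $P=O(N^3)$, and take $T=\lceil P^{1/4}\rceil$. Then $\ln n=O(T\ln T)=o(N)$ and $\ln n/\ln\ln n=O(T)$. So if $\varepsilon$ is small enough, $2\varepsilon\ln n/\ln\ln n<T-2$ for all large $N$. An algorithm with the stated error would then decide whether $\Phi$ is satisfiable in time $n^{O(1)}=2^{o(N)}$.
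\end{proof}

\section{Open problems}\label{s:open}

Theorems~\ref{t:max} and~\ref{t:hard} leave a factor of order $\ln\ln n$ in the best additive error achievable in polynomial time. We do not know whether error $O(\ln n/\ln\ln n)$ is possible. Also, all of our results concern ordinary independence. We do not know an analogue of Theorem~\ref{t:main} for $k$-independence with $k\geq2$, and we have not determined the worst case of MAX on simple graphs for those $k$, a problem raised in \cite{FHH}.

\end{document}
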